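# A short proof of the block bootstrap error bounds for kernel density estimators under strong mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuffner, Lee and Young obtained normal approximations for a kernel density estimator and its block bootstrap version under polynomial and exponential strong mixing. From these they derived rules for tuning the bootstrap. We prove all four approximation theorems from one telescoping identity and a fourth-moment bound. The only outside tools are Esseen's smoothing inequality and the covariance inequality for bounded variables. Under polynomial mixing, the proof also removes two error terms from each of the original bounds.

## 1. Setting, previous work and results

Let $(X_j)$ be strictly stationary, with marginal density $f$ and strong mixing coefficients $\alpha(s)$. We treat two cases together, each with its own rate $\eta_h$:

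- **(P)** $\alpha(s)=O(s^{-\beta})$ with $\beta>2$, and $\eta_h=h^{1-2/\beta}$.
- **(E)** $\alpha(s)=O(e^{-cs})$ with $c>0$, and $\eta_h=h\log(1/h)$.

Assume that the densities of $X_0$, $(X_0,X_i)$ and $(X_0,X_i,X_j)$ are bounded uniformly in $0<i<j$. Assume that $f(x_0)>0$ and that $f$ is $C^4$ near $x_0$. Let $K$ be a bounded symmetric probability density with finite fourth moment.

This is the setting of Kuffner, Lee and Young [KLY], who assume bounded joint densities of every order. They use uniformity in the lags and the fourth moment of $K$ without stating them. Section 7 shows that neither can simply be omitted.

Put
$$v=f(x_0)\int K^2,\qquad \theta=\tfrac12f''(x_0)\int u^2K(u)\,du,\qquad \Phi_v(y)=\Phi(y/\sqrt v),$$
$$\hat f_h=\frac1{nh}\sum_{j=1}^nK\Big(\frac{X_j-x_0}h\Big),\qquad T_h=\sqrt{nh}\,\big(\hat f_h-f(x_0)\big).$$

The bootstrap draws $b$ blocks of length $\ell$. Their starting points $J_1,\dots,J_b$ are independent and uniform on $\{1,\dots,N\}$, where $N=n-\ell+1$. Let $\hat f^*_k$ be the estimator with bandwidth $k$ computed from the $b\ell$ resampled observations. Write $P^*,E^*$ for probability and expectation given the data. For $\tau\ge0$, set
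$$T^*=\sqrt{b\ell k_1}\,\big(\hat f^*_{k_1}-E^*\hat f^*_{k_1}\big)+\tau\big(E^*\hat f^*_{k_2}-\hat f_{k_3}\big).$$

Throughout, $n$ is large, and $\lesssim$ hides constants independent of $n$, of indices and of Fourier variables.

**Theorem A.** *Suppose $h=O(n^{-1/5})$ and $nh\to\infty$. In case (P), suppose also $nh^3\gtrsim1$. Then*
$$\sup_y\Big|P(T_h\le y)-\Phi_v\big(y-\theta\sqrt{nh^5}\big)\Big|\lesssim\eta_h+(nh)^{-1/2}.$$
*In case (P), the right side is $O(h^{1-2/\beta})$.*

**Theorem B.** *Suppose $\ell/n,k_1,k_2,k_3\to0$ and $\ell k_1,nk_2,nk_3\to\infty$. In case (P), suppose also $b\ell\lesssim n$ and $\ell\lesssim bk_1$. Put*
$$\varepsilon=\eta_{k_1}+(\ell/n)^{1/2}+(b\ell k_1)^{-1/2},\qquad \rho=\tau\big[k_2^4+k_3^4+(nk_2)^{-1/2}+(nk_3)^{-1/2}\big].$$
*Then, for every $y$,*
$$P^*(T^*\le y)=\Phi_v\big(y-\theta\tau(k_2^2-k_3^2)\big)+O_p(\varepsilon+\rho).$$
*In case (P), $\varepsilon=O(k_1^{1-2/\beta})$.*

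### Previous work

Asymptotic normality of $\hat f_h$ under strong mixing goes back to Robinson [Ro]. Tewes, Politis and Nordman [TPN] prove consistency of the block bootstrap for means with an arbitrary number of blocks. To my knowledge, the best previous rates in the present setting, and their only proof, are those of [KLY]:

| Result in [KLY] | Error bound there | Error bound here |
|---|---|---|
| Theorem 1: $T_h$, (P) | $h^{1-2/\beta}$ plus two further terms | $h^{1-2/\beta}$ |
| Theorem 2: $T_h$, (E) | $h\log n+(nh)^{-1/2}$ | the same order |
| Theorem 3: $T^*$, (P) | $k_1^{1-2/\beta}+\rho$ plus two further terms | $k_1^{1-2/\beta}+\rho$ |
| Theorem 4: $T^*$, (E) | $k_1\log\ell+(\ell/n)^{1/2}+(b\ell k_1)^{-1/2}+\rho$ | the same, with $\log\ell$ reduced to $\log(1/k_1)$ |

Thus Theorems A and B contain these four theorems. Section 6 deduces the tuning results.

The proof in [KLY] estimates cumulants of every order, both for the estimator and for its bootstrap version, separately in the two cases. Case (P) also requires big and small blocks and a recursion over many scales, which produces auxiliary exponents $\gamma_0,g_0,g_1,g_2$. The passage from cumulants to distribution functions is not spelled out there.

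### What is new

The proof below uses no cumulants, no big and small blocks, and no recursion over scales. It covers both cases and every admissible $b$, and it includes the passage to distribution functions.

Telescoping covariances is the dependent Lindeberg method of Rio [Ri]. It was applied to kernel estimators in [CD] and, with characteristic functions, in [BDLR]. Expanding repeatedly to obtain Berry–Esseen bounds is an idea of Tikhomirov [Ti]. We add two observations:

1. Telescoping twice, and substituting the resulting inequality into itself once, gives Theorem A with no logarithmic loss.
2. The same estimate applies to $b$ independent blocks placed end to end. Theorem B then reduces to comparing one empirical characteristic function with its population version.

## 2. Preliminaries

We use two classical inequalities. For complex variables, $\operatorname{Cov}(A,B)$ means $E(AB)-EA\,EB$.

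**Covariance inequality** [Ib]. If $A$ depends on the sequence up to time $j$, and $B$ on the sequence from time $j+s$ onwards, then
$$|\operatorname{Cov}(A,B)|\le16\,\alpha(s)\|A\|_\infty\|B\|_\infty.\tag{1}$$

**Esseen's inequality** [Fe, §XVI.3]. If $S$ has characteristic function $\chi$, then for all $\sigma,T>0$,
$$\sup_y|P(S\le\sigma y)-\Phi_v(y)|\lesssim\int_0^T\big|\chi(t)-e^{-v\sigma^2t^2/2}\big|\frac{dt}t+\frac1{\sigma T}.\tag{2}$$

For a bandwidth $h\to0$, write $\eta=\eta_h$ and
$$Z_j=K\Big(\frac{X_j-x_0}h\Big)-EK\Big(\frac{X_j-x_0}h\Big).$$
A change of variables and Taylor's formula give
$$E\hat f_h=f(x_0)+\theta h^2+O(h^4)\tag{3}$$
and, for any $p\le3$ distinct indices,
$$|Z_j|\lesssim1,\qquad EZ_j=0,\qquad EZ_j^2=vh+O(h^2),\qquad E|Z_{j_1}\cdots Z_{j_p}|\lesssim h^p.\tag{4}$$

Let $w(s)=\min(h^2,\alpha(s))$. We have
$$\sum_{s\ge1}w(s)\lesssim h\eta,\qquad \sum_{s\ge1}s\,w(s)\lesssim\eta^2,\qquad \sum_{s\ge1}s\min(h^3,\alpha(s))\lesssim\begin{cases}\eta^3&\text{(P)},\\ h\eta^2&\text{(E)}.\end{cases}\tag{5}$$
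To check these, split a sum containing $\min(h^p,\alpha(s))$ at $s=h^{-p/\beta}$ in case (P), and at $s=(p/c)\log(1/h)$ in case (E).

## 3. The characteristic function estimate

The following proposition does not require stationarity.

**Proposition 1.** *Let $Z_1,\dots,Z_m$ be identically distributed and satisfy (1) and (4), with $h$ small. In case (P), suppose $mh^3\gtrsim1$. Put*
$$\sigma=\sqrt{mh},\qquad \varphi_p(t)=Ee^{\mathrm it(Z_1+\dots+Z_p)}.$$
*Let $\varepsilon\ge\eta+1/\sigma$ and $T=t_0/(\sigma\varepsilon)$, where $t_0>0$ is a sufficiently small constant. Then*
$$|\varphi_p(t)|\le e^{-vpht^2/4}+C\eta\min(pht^2,1)\qquad(0\le p\le m,\ 0<t\le T),\tag{6}$$
$$\int_0^T\big|\varphi_m(t)-e^{-v\sigma^2t^2/2}\big|\frac{dt}t\lesssim\varepsilon.\tag{7}$$

**Proof.** Note that $T\le t_0$. Write $\varphi=\varphi_1$.

*Step 1: independent summands.* By (4) and Taylor's formula,
$$|\varphi-e^{-vht^2/2}|\lesssim ht^2(t+h).$$
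For small $t_0$ and $h$, it follows that $|\varphi|\le q:=e^{-vht^2/4}$ on $(0,t_0]$. Hence
$$\int_0^T\big|\varphi^m-e^{-v\sigma^2t^2/2}\big|\frac{dt}t\lesssim\int_0^\infty\sigma^2t(t+h)e^{-v\sigma^2t^2/4}\,dt\lesssim\frac1\sigma+h.\tag{8}$$

*Step 2: telescope twice.* Put $\xi_j=e^{\mathrm itZ_j}-1$ and $\Pi_j=e^{\mathrm it(Z_1+\dots+Z_j)}$, with $\Pi_0=1$. Then
$$|\xi_j|\le t|Z_j|,\qquad \Pi_{j-1}=1+\sum_{i<j}\Pi_{i-1}\xi_i.$$
Write $Y^\circ=Y-EY$. Expanding first $\Pi_{j-1}$ and then $\Pi_{i-1}$ gives the exact identity
$$\begin{aligned}
\varphi_j-\varphi\varphi_{j-1}
&=E[\Pi_{j-1}\xi_j^\circ]=\sum_{i<j}E[\Pi_{i-1}\xi_i\xi_j^\circ]\\
&=\sum_{i<j}\varphi_{i-1}\operatorname{Cov}(\xi_i,\xi_j)+\sum_{r<i<j}E\big[(\Pi_{r-1}\xi_r)^\circ\,\xi_i\,\xi_j^\circ\big].
\end{aligned}\tag{9}$$
By (1) and (4), $|\operatorname{Cov}(\xi_i,\xi_j)|\lesssim t^2w(j-i)$.

In the last expectation, both outer factors are centred, so it is a covariance across either gap. By (1) and (4), its modulus is
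$$\lesssim t^3\min\{h^3,\alpha(i-r),\alpha(j-i)\}.$$
For fixed $j$, at most $2s$ pairs $(r,i)$ have larger gap equal to $s$. The last sum in (9) is therefore bounded by a constant times
$$t^3\sum_s s\min(h^3,\alpha(s))\lesssim ht^2\eta^2.$$
Here we used (5), together with $t\le t_0$ in case (E) and $t\eta\le t_0/\sigma\lesssim h$ in case (P).

Now multiply (9) by $\varphi^{p-j}$ and sum over $j\le p$. Since
$$ht^2\sum_{j=1}^pq^{p-j}\lesssim e_p:=\min(pht^2,1),$$
we obtain
$$|\varphi_p-\varphi^p|\lesssim t^2\sum_{i<j\le p}q^{p-j}\,w(j-i)\,|\varphi_{i-1}|+\eta^2e_p.\tag{10}$$

*Step 3: use (10) twice.* Inserting $|\varphi_{i-1}|\le1$ gives $|\varphi_p-\varphi^p|\lesssim\eta e_p$, by (5). This proves (6).

In particular, $|\varphi_{i-1}|\le q^{i-1}+C\eta$. Insert this into (10) with $p=m$, and group terms by $s=j-i$. As $e_m\le\sigma t$,
$$|\varphi_m-\varphi^m|\lesssim t^2\sum_{s<m}w(s)(m-s)q^{m-s-1}+\eta^2\sigma t.$$
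We have $1/q\lesssim1$ on $(0,t_0]$, and $\int_0^\infty p\,t\,e^{-vpht^2/4}\,dt=2/(vh)$ for every $p>0$. Thus
$$\int_0^T|\varphi_m-\varphi^m|\frac{dt}t\lesssim\frac1h\sum_sw(s)+\eta^2\sigma T\lesssim\eta.$$
Together with (8), this proves (7). ∎

**Proof of Theorem A.** Apply (7) and (2) with $m=n$ and $\varepsilon=\eta_h+(nh)^{-1/2}$. They show that the distribution function of $\sqrt{nh}(\hat f_h-E\hat f_h)$ is uniformly within $O(\varepsilon)$ of $\Phi_v$. By (3), the remaining shift is $\theta\sqrt{nh^5}+O(h^2)$. Since $\Phi_v$ is Lipschitz, the result follows. In case (P), $(nh)^{-1/2}\lesssim h\le\eta_h$. ∎

## 4. Two moment bounds

Put $\kappa_h=h^{-2/\beta}$ in case (P), and $\kappa_h=1$ in case (E). The next lemma uses the standard largest-gap argument; see, for example, [DL].

**Lemma 2.** *If $mh\ge1$ and $c_j\in[-1,1]$, then $S=\sum_{j\le m}c_jZ_j$ satisfies*
$$ES^2\lesssim mh,\qquad ES^4\lesssim(\kappa_hmh)^2.$$

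**Proof.** By (1), (4) and (5), $\sum_{i,j\le m}|EZ_iZ_j|\lesssim mh$. This gives the first bound.

Consider indices $j_1\le\dots\le j_4$ with largest consecutive gap $s\ge1$. Cutting the product at that gap gives
$$|EZ_{j_1}Z_{j_2}Z_{j_3}Z_{j_4}|\lesssim w(s)+|EZ_{j_1}Z_{j_2}|\,|EZ_{j_3}Z_{j_4}|.$$
There are $O(ms^2)$ such quadruples, and those with four equal indices contribute $O(mh)$. Hence
$$ES^4\lesssim(mh)^2+m\sum_{s<m}s^2w(s).$$
In case (P), the last term is $\lesssim m^2\eta^2=(\kappa_hmh)^2$, by (5). In case (E), it is $\lesssim mh^2\log^3(1/h)\lesssim mh$. ∎

For the rest of this section and the next, assume the hypotheses of Theorem B. Write $k=k_1$, and form the $Z_j$ with bandwidth $k$. In case (P), the hypotheses give
$$b\gtrsim\ell/k\ge k^{-2},\qquad \ell/n\lesssim1/b\lesssim k^2,\qquad n\gtrsim\ell^2/k,\qquad b\ell k^3\gtrsim1.\tag{11}$$
In particular, $\varepsilon\lesssim\eta_k$ in that case, as Theorem B asserts.

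Define
$$W_j=\frac{Z_j+\dots+Z_{j+\ell-1}}{\sqrt{\ell k}},\qquad \bar W=\frac1N\sum_{j=1}^NW_j.$$

**Lemma 3.** *Uniformly over measurable $g:\mathbb R\to\mathbb C$ with $|g(x)|\le1+x^2$,*
$$\Big\|\frac1N\sum_{j=1}^Ng(W_j)-Eg(W_1)\Big\|_2\lesssim\varepsilon.$$
*Moreover, $\|\bar W\|_2+\|\bar W^2\|_2\lesssim\varepsilon$.*

**Proof.** Expand the variance of the average. For lags below $2\ell$, use Cauchy–Schwarz and $EW_1^4\lesssim\kappa_k^2$. For the other lags, use (1) and $|g(W_j)|\lesssim\ell/k$. The variance is
$$\lesssim\frac\ell n\kappa_k^2+\frac{\ell^2}{nk^2}\sum_{s>\ell}\alpha(s).$$
In case (E), this is $O(\ell/n)$, because $1/k\le\ell$. In case (P), by (11), it is
$$\lesssim\eta_k^2+k^{-1}\ell^{1-\beta}\le\eta_k^2+k^{\beta-2}\le2\eta_k^2.$$

Taking $g(x)=x$ bounds $\|\bar W\|_2$. Finally, $\bar W=N^{-1}\sqrt{\ell/k}\sum_{j\le n}c_jZ_j$ with $0\le c_j\le1$. Lemma 2 therefore gives $\|\bar W^2\|_2\lesssim\kappa_k\ell/n\lesssim\varepsilon$. ∎

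## 5. Proof of Theorem B

Let
$$V=b^{-1/2}\sum_{i=1}^b(W_{J_i}-\bar W)\quad\text{if }b\ge2,\qquad V=W_{J_1}\quad\text{if }b=1.$$
This is the first term of $T^*$, except that we omit the centring when $b=1$. Steps 1 to 3 prove
$$\sup_yE\big|P^*(V\le y)-\Phi_v(y)\big|\lesssim\varepsilon.\tag{12}$$

*Step 1: independent blocks.* Place $b$ independent copies of $(Z_1,\dots,Z_\ell)$ end to end. The resulting sequence satisfies (4).

It also satisfies (1). If times $j$ and $j+s$ lie in different copies, the covariance vanishes. Otherwise, integrate the earlier copies out of $A$ and the later copies out of $B$. This preserves the covariance and does not increase the sup norms.

Let $\psi(u)=Ee^{\mathrm iuW_1}$ and $U=t_0/(\varepsilon\sqrt b)$. Apply Proposition 1 with $m=b\ell$, $p=\ell$ and $u=t\sqrt{\ell k}$, using (11) in case (P). We get
$$|\psi(u)|\le e^{-vu^2/4}+C\varepsilon\min(u^2,1)\qquad(0<u\le U),\tag{13}$$
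$$\int_0^U\big|\psi(u)^b-e^{-vbu^2/2}\big|\frac{du}u\lesssim\varepsilon.\tag{14}$$

If $b=1$, then (14) and (2) give $\sup_y|P(W_1\le y)-\Phi_v(y)|\lesssim\varepsilon$. Lemma 3 with $g=\mathbf 1_{(-\infty,y]}$ then yields (12). So assume $b\ge2$.

*Step 2: one resampled block.* Put
$$\tilde\psi(u)=\frac1N\sum_{j=1}^Ne^{\mathrm iuW_j},\qquad \hat\psi(u)=e^{-\mathrm iu\bar W}\tilde\psi(u).$$
The conditional characteristic function of $\sqrt b\,V$ is $\hat\psi^b$. We claim that, for $u>0$,
$$\|\hat\psi-\psi\|_2\lesssim\varepsilon\min(u^2,u),\qquad \big\||\hat\psi|-|\psi|\big\|_2\lesssim\varepsilon\min(u^2,1).\tag{15}$$

For $u\ge1$, this follows from Lemma 3, since $|\hat\psi|=|\tilde\psi|$ and $|\hat\psi-\tilde\psi|\le u|\bar W|$. For $u\le1$, write
$$e^{\mathrm iu\bar W}(\hat\psi-\psi)=(\tilde\psi-\psi-\mathrm iu\bar W)+\mathrm iu\bar W(1-\psi)-\psi\,(e^{\mathrm iu\bar W}-1-\mathrm iu\bar W).$$
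By Lemma 3, each term has $L^2$ norm $O(\varepsilon u^2)$. For the first, take $g(x)=(e^{\mathrm iux}-1-\mathrm iux)/u^2$. For the second, use $|1-\psi|\lesssim u^2$. The third has modulus at most $u^2\bar W^2/2$. This proves (15).

*Step 3: raise to the power $b$.* Fix $u\in(0,U]$ and let $M=\max(|\psi|,|\hat\psi|)$. Then
$$D:=|\hat\psi^b-\psi^b|\le\min\big(2,\ bM^{b-1}|\hat\psi-\psi|\big).$$
By (13) and (15), there is a random variable $\Delta=\Delta(u)\ge0$ with
$$M\le e^{-vu^2/4}+\Delta\min(u^2,1),\qquad \|\Delta\|_2\lesssim\varepsilon.$$
Let $a=(1-e^{-v/4})/2$ and $G=\{\Delta\le a\}$. Chebyshev's inequality gives $P(G^c)\lesssim\varepsilon^2$. Since $e^{-vu^2/4}\le1-2a\min(u^2,1)$, we have $M\le e^{-a\min(u^2,1)}$ on $G$.

Using (15) and Cauchy–Schwarz, we obtain three bounds.

- If $u\le1$, then $E[D\mathbf 1_G]\lesssim\varepsilon bu^2e^{-abu^2/2}$, because $b-1\ge b/2$.
- If $u>1$, then $bM^{b-2}\lesssim1$ on $G$. Hence $E[D\mathbf 1_G]\lesssim\|M\|_2\|\hat\psi-\psi\|_2\lesssim\varepsilon u(e^{-vu^2/4}+\varepsilon)$.
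- In either range, $E[D\mathbf 1_{G^c}]\lesssim\varepsilon^2\min(1,bu^2)\le\varepsilon^2\sqrt b\,u$.

Consequently,
$$E\int_0^U|\hat\psi^b-\psi^b|\frac{du}u\lesssim\varepsilon\int_0^\infty\big(bu\,e^{-abu^2/2}+e^{-vu^2/4}\big)\,du+\varepsilon^2\sqrt b\,U\lesssim\varepsilon.$$
Combine this with (14), and apply (2) conditionally with $\sigma=\sqrt b$ and $T=U$. This proves (12), for $b\ge2$ even with the supremum inside the expectation.

*Step 4: the bias correction.* We have
$$E^*\hat f^*_{k_2}-E\hat f_{k_2}=(Nk_2)^{-1}\sum_{j\le n}c_jZ_j,$$
where $0\le c_j\le1$ and the $Z_j$ now have bandwidth $k_2$. Apply Lemma 2 and (3) to this sum and to $\hat f_{k_3}$. We obtain
$$T^*=V+\theta\tau(k_2^2-k_3^2)+R,\qquad E|R|\lesssim\varepsilon+\rho.$$
Here $R$ depends only on the data, and includes $-\bar W$ when $b=1$.

For fixed $L\ge1$, we have $|R|\le L(\varepsilon+\rho)$ with probability $1-O(1/L)$. On that event, $P^*(T^*\le y)$ lies between $P^*(V\le y_-)$ and $P^*(V\le y_+)$, where
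$$y_\pm=y-\theta\tau(k_2^2-k_3^2)\pm L(\varepsilon+\rho).$$
These two points are deterministic. The theorem follows from (12) and the Lipschitz continuity of $\Phi_v$. ∎

**Remark 4.** For case (P) alone, which is Theorem 3 of [KLY], the classical Berry–Esseen theorem can replace Proposition 1 and Steps 1 to 3. Indeed, $EW_1^2=v+O(\eta_k)$ by (1), (4) and (5). Lemma 3 then shows that $W_{J_1}$ has conditional variance $v+O_p(\eta_k)$. Its conditional third absolute central moment is $O_p(\kappa_k)$, since
$$E|W_1|^3\le(EW_1^2\,EW_1^4)^{1/2}\lesssim\kappa_k.$$
By (11), the Berry–Esseen error is $O_p(\kappa_kb^{-1/2})=O_p(\eta_k)$.

## 6. The tuning results

In [KLY], a tuning is called optimal when it minimises the error bound. No lower bound on the actual error is claimed here. Throughout this section $h=O(n^{-1/5})$.

Explicit bias correction takes $k_2\asymp n^{-1/9}$, $k_3=c_0k_2$ with $0<c_0<1$, and $\tau(k_2^2-k_3^2)=\sqrt{nh^5}$. The normal laws in Theorems A and B then coincide, and
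$$\rho\asymp n^{5/18}h^{5/2},\qquad\text{so that}\qquad \rho=O(n^{-2/9})\ \text{ and }\ \rho=o(h).$$

**Polynomial mixing ([KLY, Theorem 5]).** Put $\gamma=\beta(\beta-1)/(5\beta^2-5\beta-4)$. That theorem asserts that the error in Theorem B is $o_p(n^{-\gamma(1-2/\beta)})$ for certain tunings. Since $\gamma(1-2/\beta)<1/5<2/9$, Theorem B gives this for *every* tuning that satisfies its hypotheses and has $k_1=o(n^{-\gamma})$.

It remains to check that the tunings in [KLY] qualify. In their notation, put $\lambda=3-2/\beta-3g_1(\beta)$ for $\beta\le\beta_1$, and $\lambda=2$ otherwise. Then $2\le\lambda\le3$, because $0\le3g_1(\beta)\le1-2/\beta$ up to the crossing point $\beta_1$. Their conditions read
$$n^{\lambda\gamma+2\delta}\lesssim b\lesssim n^{1-\gamma-\delta},\qquad \ell\asymp\min(b^{1-1/\lambda},n/b),$$
$$k_1\asymp n^{\delta'}\max\big\{\ell/b,\ (b\ell)^{-1/(2\lambda-1)},\ 1/\ell\big\},\qquad 0<\delta'<\min\Big\{\frac\delta2,\ \frac1{2\lambda-1}-\gamma\Big\}.$$
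When $\lambda=2$, the maximum has order $1/\ell$, and the second restriction on $\delta'$ follows from the range of $b$.

These conditions immediately give $b\ell\lesssim n$, $\ell\lesssim bk_1$ and $\ell k_1\to\infty$. They also give
$$k_1\lesssim n^{\delta'}\big(b^{-1/\lambda}+b/n+n^{-1/(2\lambda-1)}\big)=o(n^{-\gamma}),$$
as required.

There is also a single tuning that works for every $\beta>2$. If $nh^3\to\infty$, take $k_1=h$, $\ell\asymp n^{1/3}$ and $b=\lfloor n/\ell\rfloor$. Theorems A and B give
$$P^*(T^*\le y)-P(T_h\le y)=O_p(h^{1-2/\beta}).$$
Since $\gamma<1/3$, taking $h$ close to $n^{-1/3}$ improves on the best overall rate $n^{-\gamma(1-2/\beta)}$ in [KLY].

**Exponential mixing ([KLY, Theorem 6]).** Let $L_n\to0$ be positive and slowly varying. Take $\ell\asymp n^{1/3}(\log n)^{2/3}L_n^{1/2}$, $b\asymp n/\ell$ and $k_1\asymp(\ell L_n^{1/2})^{-1}$. Substitution in Theorem B gives the error
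$$O_p\big(n^{-1/3}(\log n)^{1/3}L_n^{-1}+\rho\big).$$
Since $\rho=o(h)$, we recover the estimation error stated in [KLY]:
$$P^*(T^*\le y)-P(T_h\le y)=O_p\big(h\log n+(nh)^{-1/2}+n^{-1/3}(\log n)^{1/3}L_n^{-1}\big).$$

Their Theorem 6 omits $\rho$ from the first of these two bounds, but it is needed there. For independent data and $h=n^{-1/5}$, the shift $R$ is asymptotically normal by Lindeberg's theorem, with standard deviation of order $n^{-2/9}$.

**The other schemes ([KLY, Theorems 7–10]).** Without explicit correction, one takes $k_1=k_2=k$, $k_3=c_0k$ and $\tau=\sqrt{b\ell k}$, again with $\tau(k_2^2-k_3^2)=\sqrt{nh^5}$. Then $\rho\lesssim k^2+\sqrt{b\ell/n}$. With undersmoothing, $\tau=\rho=0$, and ignoring the bias costs $O(\sqrt{nh^5})$.

Substitution in Theorem B gives the error bounds of those theorems, with the terms involving $g_1$ and $g_2$ removed. Their minimisation involves no further probability, and we do not repeat it.

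## 7. The two implicit hypotheses

This section is not needed for the proofs. It explains why the hypotheses of [KLY] have to be read as in Section 1.

**The fourth moment of $K$.** We used this only for (3), which [KLY] also uses. With only a second moment, Theorems A and B remain valid if the exact biases replace their expansions.

The expanded form can fail. Take independent uniform variables on $[-1,1]$, $x_0=0$, $K(u)\propto(1+|u|)^{-7/2}$ and $h=n^{-1/5}$. Then $\theta=0$, but $|ET_h|\asymp\sqrt{nh}\,h^{5/2}=h^{1/2}$. The error in [KLY, Theorem 2] then has order $h^{1/2}$, which exceeds the stated bound.

**Uniformity in the lags.** Take the following variables, all independent: $U_{s,j}$ and $U'_j$ uniform on $[0,1)$, fair bits $B_j$, and $D_j$ with $P(D_j=s)=2^{-s}$ for $s\ge1$. Set
$$X_j=U_{D_j,\;j-B_jD_j}+2^{-D_j^2}U'_j\pmod1.$$
This process is stationary with uniform marginals. It has $\alpha(s)=O(2^{-s})$, because the probability that some $X_j$ with $j\ge s$ uses a variable with time index at most $0$ is $O(2^{-s})$.

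Two observations $X_i,X_{i+s}$ share a variable $U$ exactly when $D_i=D_{i+s}=s$, $B_i=0$ and $B_{i+s}=1$. Given all the $D_j$ and $B_j$, the observations therefore split into independent singletons and pairs. A pair at lag $s$ has density at most $2^{s^2}$. So each finite-dimensional density is bounded.

Let $x_0=1/2$ and $K=\mathbf 1_{[-1/2,1/2]}$, so that $v=1$. At bandwidth $k$,
$$EZ_0Z_s=4^{-s-1}(p_s-k^2),\qquad\text{where }\max(0,k-2^{-s^2})\le p_s\le k.$$
Take $k=n^{-1/5}$, $\ell\asymp n^{1/4}$, $b\asymp n^{3/4}$ and $\tau=0$. The single lag $s=\lceil\sqrt{\log_2(2/k)}\rceil$ shows that $EW_1^2-1\ge n^{-o(1)}$.

Replacing $w(s)$ by $\min(k,\alpha(s))$ in Section 4 costs only powers of $\log n$ in the moment and variance bounds. The Berry–Esseen argument of Remark 4 then gives
$$P^*(T^*\le1)=\Phi\big((EW_1^2)^{-1/2}\big)+O_p(n^{-1/3}).$$
This does not approach $\Phi(1)$ at any polynomial rate. Thus Theorems 3 and 4 of [KLY] fail if the density bounds may depend arbitrarily on the lags.
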